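# A short proof of Goldberg's theorem on indecomposable ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg answered Silver's question on indecomposable ultrafilters above a strongly compact cardinal. We give a one-page proof from the definitions, with no ultrapowers and no appeal to Silver's factorization theorem. The method also gives Goldberg's factorization and amenability theorems, and a sharp local form of his result.

## 1. Introduction

We work in ZFC, and all filters are proper. A regular uncountable cardinal $\kappa$ is *strongly compact* if every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Such a cardinal is inaccessible.

An ultrafilter $U$ on $X$ is *uniform* if all its members have size $|X|$. It is *$(\delta,\lambda)$-indecomposable* if, whenever $X$ is partitioned into fewer than $\lambda$ pieces, the union of some fewer than $\delta$ of them belongs to $U$.

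**Theorem A (Goldberg [2, §1.4]).** *Suppose that $\delta<\kappa\le\lambda$ are cardinals, $\kappa$ is strongly compact, and $\lambda$ carries a uniform $(\delta,\lambda)$-indecomposable ultrafilter. Then either $\lambda$ is measurable, or $\operatorname{cf}\lambda<\delta$ and $\lambda$ is a limit of measurable cardinals.*

If $\delta\le\omega$, the ultrafilter is already $\lambda$-complete. We therefore assume that $\delta$ is uncountable, except in Theorem E.

### Previous results

Silver [8] asked whether an inaccessible $\lambda$ carrying a uniform $(\omega_1,\lambda)$-indecomposable ultrafilter must be measurable. Sheard [7] gave a consistent counterexample, and Rinot, You and Yuan [6] gave a weakly compact one. Goldberg proved the case $\delta=\omega_1$ of Theorem A as the main result of [1], and the general case in [2]. Lambie-Hanson, Rinot and Zhang [3] obtained the conclusion for $\delta=\omega_1$ from the Proper Forcing Axiom.

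The only proof of Theorem A known to me is Goldberg's. It has four steps.

1. Silver's theorem factors the ultrapower through a small ultrapower $M_D$, followed by an external $M_D$-ultrafilter $W$.
2. A covering lemma for $M_D$ and Kunen's analysis of weak amenability show that $W$ generates a $\kappa$-complete filter.
3. Strong compactness and Kunen's commuting ultrapowers lemma, extended to ill-founded models, give $W\in M_D$.
4. Indecomposability is transferred to $W$, and the conclusion is reflected from $M_D$ to $V$.

### What is new

The new idea is to *cover* the given ultrafilter by a few complete ultrafilters instead of factoring it. The cover comes from choosing points in the cells of a partition, and a gluing argument then finishes the proof. **Section 2 contains the entire proof of Theorem A.** From Goldberg we keep the idea of applying filter extension to an auxiliary set. The separation of complete ultrafilters by disjoint sets, used in Lemma 2, is folklore.

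The remaining sections are supplements. Section 3 proves a local form. Let $\lambda^*=\lambda$ if $\lambda$ is regular, and $\lambda^*=\lambda^+$ otherwise.

**Theorem B.** *In Theorem A, strong compactness can be replaced by the following hypothesis: $\kappa$ is a strong limit cardinal, and every $\kappa$-complete filter on $\lambda^*$ extends to a $\delta$-complete ultrafilter.*

The local statement in [2, §4.2] has $\lambda$ in place of $\lambda^*$. The two compare as follows.

- If $\lambda$ is regular, they are the same.
- If $\delta\le\operatorname{cf}\lambda<\lambda$, both are vacuous, as one sees by partitioning $\lambda$ into $\operatorname{cf}\lambda$ bounded pieces.
- If $\operatorname{cf}\lambda<\delta$, the version with $\lambda$ is consistently false, as Section 4 shows. The proof in [2] applies filter extension to $j_D(\lambda)$, which can be larger than $\lambda$. This does not affect Theorem A.

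Section 5 recovers the factorization and amenability theorems of [2]. The results of [2] on almost strong compactness and cardinal preserving embeddings use steps 1–3 only through the factorization theorem, so they inherit the simplification. The results on $\kappa$-HOD are a separate matter and are not treated here.

## 2. Proof of Theorem A

**Lemma 1 (covering).** *Let $\kappa>\delta$ be strongly compact, and let $U$ be a $(\delta,\kappa)$-indecomposable ultrafilter on $X$. Then there are a cardinal $\mu<\delta$ and $\delta$-complete ultrafilters $U_i$ on $X$, for $i<\mu$, such that $U\subseteq\bigcup_{i<\mu}U_i$.*

*Proof.* Say that a set *hits* a family if it meets every member of the family.

Let $\sigma\subseteq U$ have size less than $\kappa$. Put two points of $X$ in the same *cell* of $\sigma$ if they belong to the same members of $\sigma$. There are at most $2^{|\sigma|}<\kappa$ cells, so some $B\in U$ is a union of fewer than $\delta$ cells. Choose a point in each of these cells. Every $A\in\sigma$ meets $B$, so it contains one of these cells, and hence a chosen point. Thus

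$$\text{every }\sigma\subseteq U\text{ of size less than }\kappa\text{ is hit by a set of size less than }\delta.\tag{1}$$

A single bound $\mu<\delta$ works for all such $\sigma$. Otherwise, choose for each cardinal $\mu<\delta$ a family $\sigma_\mu$ as in (1) that is hit by no set of size at most $\mu$. Since $\kappa$ is regular, $\bigcup_\mu\sigma_\mu$ has size less than $\kappa$, and it violates (1).

Consequently, any fewer than $\kappa$ of the sets

$$\widehat A=\bigcup_{i<\mu}\{s\in X^\mu:s(i)\in A\}\qquad(A\in U)$$

have a common element. These sets therefore generate a $\kappa$-complete filter on $X^\mu$. Extend it to a $\delta$-complete ultrafilter $E$, and take the projections

$$U_i=\{A\subseteq X:\{s:s(i)\in A\}\in E\}.$$

Each $U_i$ is a $\delta$-complete ultrafilter. If $A\in U$, then $\widehat A\in E$, so $A\in U_i$ for some $i$ by $\delta$-completeness. ∎

Recall that an ultrafilter on $X$ is $\gamma^+$-complete exactly when it contains a fibre of every function $X\to\gamma$.

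**Lemma 2 (gluing).** *Let $U$ be a $(\delta,\lambda)$-indecomposable ultrafilter on $X$. Suppose $U\subseteq\bigcup_{i\in I}U_i$, where $|I|<\delta$ and each $U_i$ is a $\delta$-complete ultrafilter on $X$. Then for every cardinal $\gamma<\lambda$, some $U_i$ is $\gamma^+$-complete.*

*Proof.* We may assume that the $U_i$ are distinct. For $i\ne k$ choose $A_{ik}\in U_i\setminus U_k$. The sets

$$X_i=\bigcap_{k\ne i}(A_{ik}\setminus A_{ki})$$

are pairwise disjoint, and $X_i\in U_i$.

Suppose that no $U_i$ is $\gamma^+$-complete. Choose $f_i:X\to\gamma$ with no fibre in $U_i$, and let $f:X\to\gamma$ agree with $f_i$ on $X_i$ for every $i$. No fibre of $f$ belongs to any $U_i$. By $\delta$-completeness, neither does any union of fewer than $\delta$ fibres. But indecomposability puts one such union in $U$, a contradiction. ∎

*Proof of Theorem A.* Let $U$ be the given ultrafilter on $\lambda$, and cover it as in Lemma 1.

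The principal $U_i$ can be discarded. Indeed, the points on which they concentrate form a set $Z$ of size less than $\lambda$. If $A\in U$, then $A\setminus Z\in U$ by uniformity, so $A$ belongs to a nonprincipal $U_i$.

For each remaining $i$, let $\lambda_i$ be the least cardinal for which some $g_i:\lambda\to\lambda_i$ has no fibre in $U_i$. Then $\delta\le\lambda_i\le\lambda$, and $U_i$ is $\lambda_i$-complete. Its image under $g_i$ is a nonprincipal $\lambda_i$-complete ultrafilter on $\lambda_i$, so $\lambda_i$ is measurable.

By Lemma 2, every cardinal $\gamma<\lambda$ is below some $\lambda_i$. So $\lambda$ is the supremum of fewer than $\delta$ measurable cardinals. If the supremum is attained, $\lambda$ is measurable. Otherwise $\operatorname{cf}\lambda<\delta$ and $\lambda$ is a limit of measurable cardinals. ∎

## 3. The local form

Strong compactness was used only in Lemma 1. Theorem B therefore follows from the next lemma, with $\theta=\lambda^*$.

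**Lemma 3.** *Let $\delta<\kappa\le\theta$, where $\kappa$ is a strong limit cardinal and $\theta$ is regular. Suppose that every $\kappa$-complete filter on $\theta$ extends to a $\delta$-complete ultrafilter. Then the conclusion of Lemma 1 holds for every $(\delta,\kappa)$-indecomposable ultrafilter $U$ on a set $X$ of size at most $\theta$.*

*Proof.* The extension hypothesis passes to all sets of size at most $\theta$, and the proof of (1) is unchanged. Two points remain.

*The cardinal $\kappa$ may be singular.* In this case we show that (1) also holds when $|\sigma|=\kappa$. The rest of the argument then runs with the regular cardinal $\kappa^+$ in place of $\kappa$.

Write $\sigma=\bigcup_{\xi<\operatorname{cf}\kappa}\sigma_\xi$ with $|\sigma_\xi|<\kappa$. Let $B_\xi\in U$ be a union of fewer than $\delta$ cells of $\sigma_\xi$. The family

$$\{A\cap B_\xi:\xi<\operatorname{cf}\kappa,\ A\in\sigma_\xi\}\subseteq U$$

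has size at most $\operatorname{cf}\kappa\cdot2^\delta<\kappa$. By (1), it is hit by a set of size less than $\delta$, and that set also hits $\sigma$.

*The filter to be extended lives on $X^\mu$.* It suffices to show that $\theta^\mu=\theta$ for every infinite $\mu<\delta$. This is Solovay's argument [9] (compare [4, Proposition 3.1]), which we include for completeness.

Suppose otherwise, and let $\gamma\le\theta$ be least with $\gamma^\mu>\theta$. Then $\gamma\ge\kappa$, since $\kappa$ is a strong limit. For cardinals $\alpha<\gamma$ we have $\alpha^\mu<\gamma$, since otherwise $\gamma^\mu\le\alpha^\mu\le\theta$. Hence $\operatorname{cf}\gamma\le\mu$, since otherwise $\gamma^\mu=\gamma$. So $\gamma$ is singular and $\gamma^+\le\theta$.

Extend the tail filter on $\gamma^+$ to a $\delta$-complete ultrafilter $E$. Write each ordinal $\alpha<\gamma^+$ as $\bigcup_{i<\mu}a_{\alpha,i}$ with $|a_{\alpha,i}|<\gamma$. By $\delta$-completeness, the sets

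$$Y_i=\{\xi<\gamma^+:\{\alpha:\xi\in a_{\alpha,i}\}\in E\}\qquad(i<\mu)$$

cover $\gamma^+$, so some $Y_i$ has size $\gamma^+$. By $\delta$-completeness again, each $\mu$-sequence from $Y_i$ lies in some $a_{\alpha,i}$. Thus

$$\gamma^\mu\le|Y_i|^\mu\le\sum_{\alpha<\gamma^+}|a_{\alpha,i}|^\mu\le\gamma^+\le\theta,$$

a contradiction. ∎

## 4. The local form is sharp

We show that $\lambda^*$ cannot be replaced by $\lambda$ in Theorem B, even for $\delta=\omega_1$.

**Proposition C.** *Let $\kappa$ be strongly compact and let $\lambda$ be the least measurable cardinal above $\kappa$. After Prikry forcing with a normal measure $N$ on $\lambda$, the following hold.*

1. *$\kappa$ is inaccessible, and $\lambda$ is neither measurable nor a limit of measurable cardinals.*
2. *Every $\kappa$-complete filter on $\lambda$ extends to a $\kappa$-complete ultrafilter.*
3. *$\lambda$ carries a uniform $(\omega_1,\lambda)$-indecomposable ultrafilter.*

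*Proof.* We use the following standard facts from [5]. The forcing preserves cardinals and $V_\lambda$. It adds a cofinal set $C\subseteq\lambda$ of order type $\omega$ such that $C\setminus A$ is finite for every $A\in N$. A condition $(t,B)$ is in the generic filter exactly when $t$ is an initial segment of $C$ and $C\setminus t\subseteq B$. A name for an ordinal below a fixed $\gamma<\lambda$ can be decided by shrinking $B$ alone.

Item 1 is immediate.

For item 2, let $F$ be a $\kappa$-complete filter on $\lambda$. Since $\operatorname{cf}\lambda=\omega$, some $\beta<\lambda$ meets every member of $F$. The trace of $F$ on $\beta$ lies in $V_\lambda$, so in $V$ it extends to a $\kappa$-complete ultrafilter on $\beta$. This remains a $\kappa$-complete ultrafilter in the extension, and it induces one on $\lambda$ extending $F$.

Item 3 is due to Prikry, and we recall a proof. Let $\dot f$ name a function $f:\lambda\to\gamma$, where $\gamma<\lambda$. In $V$, for finite $t\subseteq\lambda$ and $\alpha<\lambda$, choose a condition $(t,B_{t,\alpha})$ forcing a value $\dot f(\alpha)=v(t,\alpha)$. Choose $A_t\in N$ on which $v(t,\cdot)$ has a constant value $v(t)$. By normality,

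$$A=\{\beta<\lambda:\beta\in A_t\cap B_{t,\alpha}\text{ for all finite }t\subseteq\beta\text{ and all }\alpha<\beta\}\in N.$$

Choose $\eta<\lambda$ with $C\setminus A\subseteq\eta$. If $\alpha\in A\setminus(C\cup\eta)$ and $t=C\cap\alpha$, then $(t,B_{t,\alpha})$ is in the generic filter and $\alpha\in A_t$. Hence $f(\alpha)=v(t)$. So $f$ takes only countably many values on $A\setminus\eta\in N$.

It follows that every ultrafilter extending $N$ is $(\omega_1,\lambda)$-indecomposable. A uniform one exists because all members of $N$ still have size $\lambda$. ∎

## 5. Factorization and amenability

For an ultrafilter $D$, let $j_D:V\to M_D$ be its possibly ill-founded ultrapower. Write $[a_i]$ for the element represented by $i\mapsto a_i$. We identify each element of $M_D$ with the set of its $M_D$-members, and compute cardinalities in $V$.

**Theorem D (factorization; compare [2, §4.2]).** *Under the hypotheses of Lemma 1 or Lemma 3, suppose that $U$ is $(\delta,\lambda)$-indecomposable, where $\lambda\ge\kappa$. Then there are an ultrafilter $D$ on some $\mu<\delta$, a partition $\langle X_i:i<\mu\rangle$ of $X$, and ultrafilters $U_i\ni X_i$ on $X$ such that*

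$$A\in U\iff\{i:A\in U_i\}\in D.\tag{2}$$

*For each $\gamma<\lambda$, $D$-almost every $U_i$ is $\gamma^+$-complete. Consequently $W=[U_i]\in M_D$ generates a $\lambda$-complete filter, and $j_U=(j_W)^{M_D}\circ j_D$ up to isomorphism.*

*Proof.* Take a cover by distinct $U_i$ and the sets $X_i$ from Lemma 2, enlarging one $X_i$ to obtain a partition. Let $D=\{J\subseteq\mu:\bigcup_{i\in J}X_i\in U\}$.

If $A\in U$ and $J=\{i:A\notin U_i\}\in D$, then $A\cap\bigcup_{i\in J}X_i$ belongs to $U$ but to no $U_i$, which is impossible. This proves the forward direction of (2), and the converse follows by taking complements.

By (2), $U\subseteq\bigcup_{i\in J}U_i$ for every $J\in D$. So, by Lemma 2, the set of $i$ for which $U_i$ is not $\gamma^+$-complete is not in $D$.

Given members $[A_i^\xi]$ of $W$ for $\xi<\gamma<\lambda$, we may assume that every $A_i^\xi\in U_i$. They all contain $[\bigcap_\xi A_i^\xi]\in W$, so $W$ generates a $\lambda$-complete filter.

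Finally, $[f]_U\mapsto[j_D(f)]_W$ is elementary by (2) and Łoś's theorem, and it commutes with the embeddings. It is onto because a function $[f_i]$ on $j_D(X)$ agrees on $[X_i]\in W$ with $j_D(f)$, where $f=\bigcup_i f_i{\restriction}X_i$. ∎

The amenability theorem is no longer needed for Theorem A, but cells and projections also prove it directly.

**Theorem E (Goldberg [2, §3.2]).** *Let $\kappa\ge\delta$ be a strong limit cardinal, let $D$ be an ultrafilter on a set $I$ with $|I|<\delta$, and let $X\in M_D$. Let $W$ be an ultrafilter of the Boolean algebra $P(X)^{M_D}$ such that $\bigcap\tau\in W$ whenever $\tau\in M_D$, $\tau\subseteq W$ and $|\tau|<\kappa$. If every $\kappa$-complete filter on $X$ extends to a $\delta$-complete ultrafilter, then $W\in M_D$.*

*Proof.* Write $X=[X_i]$ with every $X_i$ nonempty. Given $[A_i^\xi]\in W$ for $\xi<\gamma<\kappa$, let $P_i$ be the partition of $X_i$ into the cells of $\{A_i^\xi:\xi<\gamma\}$. Then $[P_i]\in M_D$ partitions $X$ into at most $2^{\gamma\cdot|I|}<\kappa$ pieces, so one piece belongs to $W$. That piece meets every $[A_i^\xi]$ and is therefore contained in all of them. Thus $W$ generates a $\kappa$-complete filter. Extend it to a $\delta$-complete ultrafilter $E$ on $X$.

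Choose a representative $s_x\in\prod_iX_i$ for each $x\in X$, and let $U_i$ be the image of $E$ under $x\mapsto s_x(i)$. Given sets $B_i\subseteq X_i$, $\delta$-completeness yields

$$\{i:s_x(i)\in B_i\}=\{i:B_i\in U_i\}\quad\text{for $E$-almost every }x.$$

Hence $[B_i]\in W\iff[B_i]\in E\iff\{i:B_i\in U_i\}\in D$. That is, $W=[U_i]\in M_D$. ∎
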